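\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb,natbib}
\usepackage[margin=1in]{geometry}
\bibpunct{(}{)}{;}{a}{,}{,}
\numberwithin{equation}{section}
\theoremstyle{definition}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{assumption}{Assumption}
\def\var{\mathrm{var}}
\def\tr{\mathrm{tr}}
\def\hF{\widehat F}
\def\hPhi{\widehat\Phi}
\def\tF{\widetilde F}
\def\tf{\widetilde f}
\def\tSig{\widetilde\Sigma}

\begin{document}
\title{Minimax Rates for Sufficient Forecasting by Directional Regression with Many Factors}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Sufficient forecasting extracts $K$ factors from $p$ predictors observed over $T$ periods, and reduces them by inverse regression to a few forecasting indices. For directional regression, \cite{lxyy} gave the rate $K^{3/2}p^{-1/2}+KT^{-1/2}$ when $K=o(\min(p^{1/3},T^{1/2}))$. We show that, with the estimated factors aligned to the true ones, the same estimator has the rate $(K/T)^{1/2}+p^{-1}$, and that no estimator does better. No growth condition links $K$ to $p$. The condition $K=o(T)$ is necessary; it is sufficient for serially dependent Gaussian factors, and sufficient up to logarithms for sub-Gaussian ones. The theory also covers weak factors. In the serially independent Gaussian model we find the minimax rate for the forecasting indices as a function of $p$, $T$, $K$ and the factor strength, and show that the same estimator attains it whenever consistent estimation is possible.
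\end{abstract}

\section{Introduction}

Factor models have been a standard tool for forecasting from large panels since \cite{sw}. To accommodate a nonlinear forecast function, \cite{fxy} studied the model
\begin{align}
y_{t+1}&=g(\Phi'f_t,\epsilon_{t+1}),\label{eq:y}\\
x_t&=Bf_t+u_t,\qquad 1\le t\le T.\label{eq:x}
\end{align}
Only the target $y_{t+1}$ and the predictor $x_t\in\mathbb R^p$ are observed. The factors $f_t\in\mathbb R^K$, the errors $u_t$ and $\epsilon_{t+1}$, the loadings $B=(b_1,\ldots,b_p)'$ and the function $g$ are unknown. The $L$ orthonormal columns of $\Phi$ span the central subspace $\mathcal S_{y|f}$, and $z_t=\Phi'f_t$ is the vector of forecasting indices. Sufficient forecasting has three steps:

\noindent Step 1. Estimate the factors by principal components.

\noindent Step 2. Estimate $\mathcal S_{y|f}$ by inverse regression on the estimated factors.

\noindent Step 3. Regress the target nonparametrically on the estimated indices.

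With sliced inverse regression \citep{li91} in Step 2 and $K$ fixed, \cite{fxy} obtained the rate $p^{-1/2}+T^{-1/2}$, and \cite{yyx} extended their analysis to a diverging $K$. Sliced inverse regression misses indices that act symmetrically on the target. \cite{lxyy} therefore used directional regression \citep{lw}. Their main result, Theorem 2, bounds the error in estimating $\mathcal S_{y|f}$ by
\begin{equation}\label{eq:old}
O_P(K^{3/2}p^{-1/2}+KT^{-1/2})\quad\text{when } K=o(\min(p^{1/3},T^{1/2})).
\end{equation}
We know of no sharper bound for this problem.

Two lines of work suggest that \eqref{eq:old} is not sharp. For observed and independent predictors, sliced inverse regression is consistent exactly when the dimension is of smaller order than the sample size \citep{lzl}, and its minimax rates are known \citep{llhl,htl}. These results concern first inverse moments, without latent variables or serial dependence. In linear factor-augmented regression, the error in the estimated factors enters only at second order \citep{bai03,bn06}. Principal components also remain accurate for weak factors \citep{bn23,cy,fyz,glc}. These results do not treat inverse regression.

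In this paper we find the exact rate for the estimator of \cite{lxyy}. For strong factors, which is their setting, we replace \eqref{eq:old} by
\begin{equation}\label{eq:new}
O_P\{(K/T)^{1/2}+p^{-1}\},
\end{equation}
and we prove that neither term can be reduced by any estimator. The gain is strict even for fixed $K$. Any $K\le p$ is allowed, and $K$ may be nearly of order $T$ when the factors have light tails. The bound \eqref{eq:new} holds after an orthogonal alignment of the factors that does not involve the target. If only signs may be aligned, the spacing of the eigenvalues of $B'B$ enters the bound, and Corollary \ref{cor:sign} improves \eqref{eq:old} in that form as well. The main theorem also allows weak factors of unequal strengths.

The proof rests on two observations. First, we compare the estimated factors with the population principal components of $x_t$ instead of with $f_t$. The Gram matrix of the data then has no cross term, and the invariance result of \cite{lxyy} still holds exactly. Second, the accuracy of the leading eigenvectors is governed by a $(K-L)\times L$ block of each inverse second moment. The rest of that matrix only has to be consistent.

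We study Step 1 in \S2, Step 2 in \S3 and optimality in \S4. The proofs are in the supplement. As in the main theorem of \cite{lxyy}, $K$ and $L$ are known, and $L$ and the number of slices $H\ge2$ are fixed. Limits are taken as $T\to\infty$, and the model may change with $T$.

\section{Accuracy of factor analysis}

Let $X=(x_1,\ldots,x_T)$, $U=(u_1,\ldots,u_T)$, $F=(f_1,\ldots,f_T)'$ and $Z=F\Phi$. Step 1 returns $\hF=(\widehat f_1,\ldots,\widehat f_T)'$, where the columns of $T^{-1/2}\hF$ are $K$ leading orthonormal eigenvectors of $X'X$. We write $\|\cdot\|$ and $\|\cdot\|_F$ for the spectral and Frobenius norms, and $\lambda_j(\cdot)$ for the $j$th largest eigenvalue. Let $\Sigma_u=\var(u_t)$, and let $\alpha(n)$ be the strong mixing coefficient of $\{(f_t,u_t,\epsilon_{t+1})\}$ at lag $n$. The constants $M\ge1$ and $\rho\in(0,1)$ below are fixed.

\begin{assumption}[Factors and Loadings]\label{a1}
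(1) $Ef_t=0$, $\var(f_t)=I_K$, and $E(v'f_t)^4\le M$ for all unit vectors $v$. (2) $B$ is nonrandom and $\lambda=\lambda_K(B'B)\to\infty$.
\end{assumption}

\begin{assumption}[Data Generating Process]\label{a2}
(1) The processes $\{f_t\}$, $\{u_t\}$ and $\{\epsilon_{t+1}\}$ are mutually independent and strictly stationary, and $\alpha(n)\le M\rho^n$. (2) The distribution function $G$ of $y_{t+1}$ is continuous, and $E(\|z_t\|^2\mid y_{t+1})\le M$ whenever $\min_{0<h<H}|G(y_{t+1})-h/H|\le1/M$.
\end{assumption}

\begin{assumption}[Idiosyncratic Errors]\label{a3}
(1) $Eu_t=0$, $\|\Sigma_u\|\le M$ and $Eu_{it}^8\le M$. (2) $E(v'u_t)^8\le M\lambda^4$ for all unit vectors $v$. (3) $\|U\|^2=O_P(\lambda T\delta)$ for a nonrandom $\delta$ with $\lambda^{-1}\le\delta\to0$.
\end{assumption}

\begin{assumption}[Number of Factors]\label{a4}
One of the following holds.\\
(a) $K^2\log T=o(T)$.\\
(b) $T\Pr(\|f_t\|^2>\tau)\to0$ for a nonrandom $\tau\ge K$ with $\tau\log^3T=o(T)$.\\
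(c) $\{f_t\}$ is a Gaussian process and $K=o(T)$.
\end{assumption}

We call the factors strong if $p\to\infty$ and $\lambda/p$ is bounded away from zero. In that case Assumption \ref{a3}(2)--(3) follows from the other assumptions; see Corollary \ref{cor:strong}. For weak factors, the usual condition $\|U\|^2=O_P(p+T)$ \citep{bn23} gives $\delta=(1+p/T)/\lambda$. We place no upper bound on $\|B\|$.

Assumption \ref{a4}(a) needs no further moments, and falls short of $K=o(T^{1/2})$ by a logarithmic factor. Any higher moment takes us beyond that range. If $E\|f_t\|^q=O(K^{q/2})$ for some $q>4$, Markov's inequality gives (b) when $K\log^3T=o(T^{1-2/q})$. If $f_t$ is uniformly sub-Gaussian, (b) holds when $K\log^3T=o(T)$, with $\tau$ a multiple of $K+\log T$.

\cite{lxyy} assume both $\|b_i\|\le b$ and $\lambda>c_1p$. Since $K\lambda\le\tr(B'B)\le pb^2$, these conditions as printed force $K$ to be bounded. Their assumptions then imply ours, given their implicit conventions of centered variables, standardized factors and a continuous target. To let $K$ diverge, we have dropped the bound on $\|b_i\|$ and stated the moment conditions direction by direction.

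Let the diagonal matrix $D$ hold the $K$ largest eigenvalues of $\var(x_t)=BB'+\Sigma_u$, let $V$ hold the corresponding orthonormal eigenvectors, and put $W=VD^{-1/2}$. The population principal components \citep{cr} are
\begin{equation}\label{eq:tf}
\tf_t=W'x_t=Af_t+u_t^*,\qquad A=W'B,\quad u_t^*=W'u_t,
\end{equation}
and $\var(\tf_t)=I_K$. Put $\tF=X'W$, $\tSig=T^{-1}\tF'\tF$ and
\[
\eta=\min\Big\{\delta,\ \Big(\frac{\delta pK\log T}{\lambda T}\Big)^{1/2}\Big\}.
\]

\begin{theorem}\label{thm:factor}
Under Assumptions \ref{a1}--\ref{a4}, $\|\tSig-I_K\|=o_P(1)$, and there is a random orthogonal matrix $R$ such that
\[
T^{-1/2}\|\hF R-\tF\tSig^{-1/2}\|=O_P(\eta).
\]
\end{theorem}

The noise-to-signal ratio of $X$ is $\delta^{1/2}$, and Theorem \ref{thm:factor} gives an error of at most its square. The first-order error has been absorbed into $u_t^*$. This term is independent of the target, and we show next that it causes no bias.

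\section{Directional regression on the estimated factors}

\subsection{Invariance under population principal components}

Partition the real line into intervals $J_1,\ldots,J_H$ that have equal probability under $G$. Let $m_h=E(f_t\mid y_{t+1}\in J_h)$ and $S_h=E(f_tf_t'\mid y_{t+1}\in J_h)-I_K$. The kernel matrix of directional regression is
\begin{equation}\label{eq:kernel}
M_{dr}=\frac2H\sum_{h=1}^HS_h^2+2\Gamma^2+2\,\tr(\Gamma)\Gamma,\qquad \Gamma=\frac1H\sum_{h=1}^Hm_hm_h'.
\end{equation}
We keep the linearity, constant variance and exhaustiveness conditions behind \eqref{eq:old}:

\noindent(B1) $E(f_t\mid z_t)$ is linear in $z_t$.

\noindent(B2) $\var(f_t\mid z_t)$ is nonrandom.

\noindent(B3) $\lambda_L(M_{dr})\ge1/M$.

\noindent Define $\widetilde m_h$, $\widetilde S_h$ and $\widetilde M_{dr}$ in the same way, with $\tf_t$ in place of $f_t$. The next lemma adapts Lemma 1 of \cite{lxyy} to \eqref{eq:tf}.

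\begin{lemma}\label{lem:inv}
Under Assumptions \ref{a1}, \ref{a2} and \ref{a3}(1), $\widetilde m_h=Am_h$ and $\widetilde S_h=AS_hA'$. If (B1)--(B3) also hold, then for large $T$ the matrices $\widetilde M_{dr}$ and $A\Phi$ have the same column space, and $\lambda_L(\widetilde M_{dr})\ge1/(2M)$.
\end{lemma}

\subsection{Convergence rates of directional regression}

\noindent Implementation of Step 2. Let $\widehat q_h$ be the empirical $h/H$ quantile of $y_2,\ldots,y_{T+1}$, with $\widehat q_0=-\infty$ and $\widehat q_H=\infty$. Let $\widehat I_h=\{t:\widehat q_{h-1}<y_{t+1}\le\widehat q_h\}$. Obtain $\widehat M_{dr}$ by substituting
\[
\widehat m_h=\frac HT\sum_{t\in\widehat I_h}\widehat f_t,\qquad \widehat S_h=\frac HT\sum_{t\in\widehat I_h}\widehat f_t\widehat f_t'-I_K
\]
in \eqref{eq:kernel}. Let $\hPhi$ hold its $L$ leading orthonormal eigenvectors.

\medskip
Write $P_{A_1}$ for the orthogonal projection onto the column space of a matrix $A_1$, and let $d(A_1,A_2)=\|P_{A_1}-P_{A_2}\|_F$. This is the distance used in \eqref{eq:old}. Since the factors are latent, we must also fix the coordinates in which $\mathcal S_{y|f}$ is expressed. Following \cite{lxyy}, write $BF'=B_\circ F_\circ'$, where $T^{-1}F_\circ'F_\circ=I_K$ and $B_\circ'B_\circ$ is diagonal with nonincreasing entries. In these coordinates the central subspace is spanned by the solution $\Phi_\circ$ of $F_\circ\Phi_\circ=Z$. Let $R_\circ$ be an orthogonal matrix that minimizes $\|\hF R_\circ-F_\circ\|_F$. It involves neither the target nor $\Phi$. Some alignment is unavoidable, because not even the signs of the factors are identified.

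\begin{theorem}\label{thm:main}
Under Assumptions \ref{a1}--\ref{a4} and conditions (B1)--(B3),
\begin{itemize}
\item[1)] $d(\hPhi,R_\circ\Phi_\circ)=O_P\{(K/T)^{1/2}+\delta\}$,
\item[2)] $d(\hPhi,\hF'Z)=O_P\{(K/T)^{1/2}+\eta\}$,
\item[3)] $d(\hF\hPhi,Z)=O_P\{(K/T)^{1/2}+\eta+\lambda^{-1/2}\}$.
\end{itemize}
\end{theorem}

Statement 1) is the counterpart of \eqref{eq:old}. The other two statements need no normalization of the true factors. Statement 2) compares $\hPhi$ with $T^{-1}\hF'Z$, the least squares coefficients of the true indices on the estimated factors. Statement 3) compares the estimated indices, which are the input of Step 3, with the true ones.

\begin{corollary}\label{cor:strong}
Suppose that the factors are strong, and that Assumptions \ref{a1}, \ref{a2}, \ref{a3}(1) and \ref{a4} and conditions (B1)--(B3) hold. Then
\[
d(\hPhi,R_\circ\Phi_\circ)=O_P\{(K/T)^{1/2}+p^{-1}\},\qquad d(\hF\hPhi,Z)=O_P\{(K/T)^{1/2}+p^{-1/2}\}.
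\]
If also $p\ge\log T$, then $d(\hPhi,\hF'Z)=O_P\{(K/T)^{1/2}\}$.
\end{corollary}

For example, take Gaussian factors, $p=T$ and $K=T^a$. The bound \eqref{eq:old} is $T^{(3a-1)/2}$ and requires $a<1/3$. Corollary \ref{cor:strong} gives $T^{(a-1)/2}$ for every $a<1$.

\cite{lxyy} identify each factor by requiring the diagonal entries of $B_\circ'B_\circ$ to be distinct. When this requirement is quantified, $R_\circ$ can be replaced by a change of signs.

\begin{corollary}\label{cor:sign}
In Theorem \ref{thm:main}, suppose that the factors are strong and $\|B\|^2=O(p)$. Suppose also that, with probability tending to one, the diagonal entries of $B_\circ'B_\circ$ are at least $\gamma p$ apart, where $\gamma\in(0,1]$ is nonrandom. Then there is a random diagonal matrix $R_\pm$ with diagonal entries $\pm1$ such that
\[
d(\hPhi,R_\pm\Phi_\circ)=O_P[(K/T)^{1/2}+\gamma^{-1}\{\delta+K(pT)^{-1/2}\}].
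\]
Here one may take $\delta\asymp p^{-1}+T^{-1/2}$. If $\max_{s,t}\var(u_s'u_t)=O(p)$, as \cite{lxyy} assume, one may also take $\delta\asymp T^{-1}+p^{-1/2}$.
\end{corollary}

For fixed $K$ and $\gamma$, this rate is $T^{-1/2}+p^{-1}$. For evenly spread entries, $\gamma\asymp1/K$. In the range $K^3=O(p)$, the second choice of $\delta$ then gives $(K/T)^{1/2}+Kp^{-1/2}$, which is \eqref{eq:old} divided by $K^{1/2}$.

\section{Optimality of the rates}

It suffices to prove lower bounds on a small class of models. Given $p,T,K$ and a number $\lambda\ge1$, let $\mathcal G$ consist of the models \eqref{eq:y}--\eqref{eq:x} with
\[
y_{t+1}=\|\Phi'f_t\|^2+\epsilon_{t+1},\qquad \lambda\le\lambda_K(B'B)\le\lambda_1(B'B)\le2\lambda,\qquad\|\Sigma_u\|\le1,
\]
in which the variables $f_t\sim N(0,I_K)$, $u_t\sim N(0,\Sigma_u)$ and $\epsilon_{t+1}\sim N(0,1)$ are all independent. These models satisfy (B1) and (B2). The law of $(z_t,y_{t+1})$ depends only on $L$, and $E(\|z_t\|^2\mid y_{t+1}=y)$ is continuous in $y$, so Assumption \ref{a2} holds for large $M$. The probability of the top slice increases strictly with $\|z_t\|$. Hence, by symmetry, $S_H$ is a fixed positive multiple of $\Phi\Phi'$, which gives (B3). Put
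\[
\psi=(K/T)^{1/2}+\lambda^{-1/2}+\lambda^{-1}(p/T)^{1/2}.
\]

\begin{theorem}\label{thm:lower}
There are $c>0$ and $T_0$, depending only on $L$, with the following property. Let $T\ge T_0$, $L<K\le\min(p,T)$ and $\lambda\ge1$. Let $\check\Phi\in\mathbb R^{K\times L}$ and $\check Z\in\mathbb R^{T\times L}$ be any estimators of rank $L$. Then each of the following events has probability at least $1/3$ under some model in $\mathcal G$:
\begin{itemize}
\item[1)] $d(\check\Phi,R_\circ\Phi_\circ)\ge c\{(K/T)^{1/2}+\lambda^{-1}\}$,
\item[2)] $d(\check\Phi,\hF'Z)\ge c(K/T)^{1/2}$,
\item[3)] $d(\check Z,Z)\ge c\min(1,\psi)$.
\end{itemize}
\end{theorem}

Our upper bounds hold along every sequence of models that satisfies the assumptions, so they are uniform. Taking $\lambda\asymp p$ in Theorem \ref{thm:lower} shows that all three rates in Corollary \ref{cor:strong} are minimax, and that $K=o(T)$ is necessary for consistency. For weak factors with $p=O(T)$ and $\|U\|^2=O_P(T)$, we have $\delta=\lambda^{-1}$, and statements 1) and 3) of Theorem \ref{thm:main} are again minimax. On $\mathcal G$, the lower bound for the indices is attained for every $p$.

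\begin{theorem}\label{thm:sharp}
If $\psi\to0$, then $d(\hF\hPhi,Z)=O_P(\psi)$ uniformly over $\mathcal G$.
\end{theorem}

Thus the indices can be estimated consistently over $\mathcal G$ if and only if $K=o(T)$ and $\lambda/\{1+(p/T)^{1/2}\}\to\infty$. The last two terms of $\psi$ have the form of the singular subspace rate of \cite{cz}. Theorem \ref{thm:lower} shows that observing the target does not reduce them.

Two questions remain open. We do not know whether the logarithms in Assumption \ref{a4}(a)--(b) are needed. For weak factors, we have established optimality only in the cases just listed; in particular, the term $p/(\lambda T)$ in $\delta$ may be avoidable when $p/T\to\infty$.

\appendix
\renewcommand{\thesection}{S}
\section{Supplement: proofs}

\subsection{Preliminaries}

The letters $C$ and $c$ denote positive constants that do not depend on $p,T,K$ or $\lambda$. For a random vector or matrix $\xi$, let $|\xi|_r=(E\|\xi\|_F^r)^{1/r}$. Matrix remainders $O_P(\cdot)$ and $o_P(\cdot)$ refer to the spectral norm. We use the following known results.

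\smallskip
\noindent(R1) \citep{dp}. Let $\xi$ and $\zeta$ take values in a Euclidean space and generate $\sigma$-fields with strong mixing coefficient $\alpha$. For $2<r\le\infty$, $|E\langle\xi,\zeta\rangle-\langle E\xi,E\zeta\rangle|\le C\alpha^{1-2/r}|\xi|_r|\zeta|_r$, where $C$ is absolute.

\noindent(R2) \citep{tropp}. Let $Y_i$ be independent centered symmetric $K\times K$ matrices with $\|Y_i\|\le\tau$ and $\|\sum_iEY_i^2\|\le\sigma^2$. Then $\Pr(\|\sum_iY_i\|\ge x)\le2K\exp\{-x^2/(2\sigma^2+2\tau x/3)\}$.

\noindent(R3) \citep[Theorem 1(i)]{cdp}. Let $\xi_1,\ldots,\xi_T$ be jointly Gaussian, each $N(0,I_K)$, with joint covariance matrix of norm at most $\kappa$. For measurable $g_t\ge0$, $E\prod_tg_t(\xi_t)\le\prod_t\{Eg_t(\xi_t)^\kappa\}^{1/\kappa}$.

\noindent(R4) \citep{ver}. There is a set of at most $9^k$ unit vectors $v\in\mathbb R^k$ such that $\|Y\|\le2\max_v|v'Yv|$ for every symmetric $Y$. For $k\le T$, the singular values of a $T\times k$ standard Gaussian matrix are within $k^{1/2}+x$ of $T^{1/2}$ with probability at least $1-2e^{-x^2/2}$.

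\smallskip
We also use $E\exp\{\theta(\chi_1^2-1)\}\le\exp(2\theta^2)$ for $|\theta|\le1/4$. If $A_1$ and $A_2$ each have $L$ independent columns, then $d(A_1,A_2)$ lies between $1$ and $(2L)^{1/2}$ times
\begin{equation}\label{eq:sin}
\|P_{A_1}-P_{A_2}\|=\|(I-P_{A_2})P_{A_1}\|\le\|(I-P_{A_2})A_1\|/\sigma_{\min}(A_1).
\end{equation}

By Weyl's inequality, the diagonal entries of $D$ are at least $\lambda$, and the other eigenvalues of $\var(x_t)$ are at most $\|\Sigma_u\|$. Since $AA'=I_K-W'\Sigma_uW$, it follows that
\begin{equation}\label{eq:A}
\|W\|^2\le\lambda^{-1},\quad\|A\|\le1,\quad\|A'A-I_K\|\le M/\lambda,\quad\|(I-VV')B\|^2\le M.
\end{equation}
Assumptions \ref{a1} and \ref{a3}(2) and Minkowski's inequality give, for any nonrandom matrix $A_1$,
\begin{equation}\label{eq:mom}
|A_1f_t|_4+|A_1\tf_t|_4+|A_1u_t^*|_8\le C\|A_1\|_F.
\end{equation}
Let $Q=I_K-\Phi\Phi'$, $w_t=Qf_t$ and $\Pi=P_{A\Phi}$. Since $\var(f_t)=I_K$ and $\epsilon_{t+1}$ is independent of $f_t$, conditions (B1) and (B2) give
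\begin{equation}\label{eq:B}
E(w_t\mid z_t,y_{t+1})=0,\qquad E(w_tw_t'\mid z_t,y_{t+1})=Q.
\end{equation}

\begin{proof}[Proof of Lemma \ref{lem:inv}]
The vector $u_t^*$ is centered, is independent of $(f_t,y_{t+1})$, and has variance $I_K-AA'$. This gives the two identities. By \eqref{eq:B}, $Qm_h=0$ and $QS_h=0$. Hence $\widetilde m_h$, $\widetilde S_h$ and $\widetilde M_{dr}$ are all annihilated by $I-\Pi$.

By \eqref{eq:A}, $A$ is within $M/\lambda$ of an orthogonal matrix $A_0$. We have $\|m_h\|^2\le H$ and $\|S_h\|\le H$. The map \eqref{eq:kernel} commutes with orthogonal changes of coordinates. It is Lipschitz on bounded sets uniformly in $K$, because $\tr(\Gamma)=H^{-1}\sum_h\|m_h\|^2$. Thus $\|\widetilde M_{dr}-A_0M_{dr}A_0'\|\le C/\lambda$, and (B3) completes the proof.
\end{proof}

\subsection{Sample moments}

\begin{lemma}\label{lem:sum}
Let $\xi_t$ be a vector- or matrix-valued function of $(f_t,u_t,\epsilon_{t+1})$, which may depend on $T$. Then $\|T^{-1}\sum_t(\xi_t-E\xi_t)\|_F$ is $O_P(T^{-1/2}|\xi_1|_r)$ for each fixed $r>2$, and is also $O_P\{(T^{-1}\log T)^{1/2}|\xi_1|_2\}$.
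\end{lemma}

\begin{proof}
For the first bound, expand the second moment and sum (R1) over the lags. For the second, scale so that $|\xi_1|_2=1$, and split $\xi_t$ according to whether $\|\xi_t\|_F>T^{1/2}$. The large part has expected norm at most $T^{-1/2}$. By Cauchy--Schwarz and (R1), the lag $n$ covariance of the small part is at most $\min(1,CT\rho^n)$. These bounds sum to $O(\log T)$.
\end{proof}

\begin{lemma}\label{lem:op}
Let $a_t\in[0,1]$ be a measurable function of $y_{t+1}$, which may depend on $T$. Under Assumptions \ref{a1}--\ref{a4}, $T^{-1}\sum_ta_tf_tf_t'-E(a_tf_tf_t')=o_P(1)$. The same holds with $\tf_t$ in place of $f_t$.
\end{lemma}

\begin{proof}
Under Assumption \ref{a4}(a), apply the second bound of Lemma \ref{lem:sum} with $|f_tf_t'|_2\le CK$.

Under (b), let $Y_t=a_tf_tf_t'1\{\|f_t\|^2\le\tau\}$. With probability tending to one no summand is truncated. The truncation changes the expectation by at most $\{M\Pr(\|f_t\|^2>\tau)\}^{1/2}\to0$. Put $m=\lceil\log T\rceil$ and $\ell=\lceil C_1\log^2T\rceil$, and split the times into residue classes modulo $\ell$. Consider one class, of size $n\le2T/\ell$. Let $S$ be the sum of $Y_t-EY_t$ over it, and let $S_*$ be the corresponding sum of independent copies.

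The trace of $S^{2m}$ is a sum of $(nK)^{2m}$ products of $2m$ matrix entries, each bounded by $\tau$. Group the factors of each product by time, and separate the groups one at a time using (R1) with $r=\infty$. Since $n,K,\tau\le T$, for large $C_1$ we get
\[
|E\,\tr S^{2m}-E\,\tr S_*^{2m}|\le Cm\rho^\ell(nK\tau)^{2m}\le1.
\]
We have $\|Y_t-EY_t\|\le\tau$ and $\|EY_t^2\|\le\tau$. Integrating (R2) with $\sigma^2=n\tau$, and using $K^{1/m}\le e$, gives
\[
E\|S\|\le(KE\|S_*\|^{2m}+1)^{1/(2m)}\le C\{(n\tau m)^{1/2}+\tau m\}.
\]
Summing over the classes and dividing by $T$ gives $C\{(\tau m\ell/T)^{1/2}+\tau m\ell/T\}\to0$.

Under (c), $|a_tf_tz_t'|_4\le CK^{1/2}$. By Lemma \ref{lem:sum}, the blocks that involve $z_t$ have error $O_P\{(K/T)^{1/2}\}$, and $T^{-1}\sum_ta_t-Ea_t=o_P(1)$. It remains to bound $Y=T^{-1}\sum_ta_t(w_tw_t'-Q)$. Applying (R1) to linear forms shows that $\|Ef_tf_{t+n}'\|\le C\rho^{n/2}$. So the joint covariance matrix of $f_1,\ldots,f_T$ has norm at most a constant $\kappa$. Fix a unit vector $v$ in the range of $Q$, and condition on $\{\epsilon_{t+1}\}$. Then $a_t$ is a function of $z_t$, which is independent of $v'f_t$. By (R3),
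\[
E\exp(\theta Tv'Yv)\le\exp(2\kappa\theta^2T)\qquad\text{for }|\theta|\le1/(4\kappa).
\]
Hence $\Pr(|v'Yv|>x)\le2\exp\{-Tx^2/(8\kappa)\}$ for $0<x\le1$. Now (R4) and $K=o(T)$ give $Y=o_P(1)$.

Finally, $\tF=FA'+U'W$, where $\|U'W\|^2=o_P(T)$ and $\|\var(u_t^*)\|\to0$. The case $a_t=1$ gives $\|F\|^2=O_P(T)$. So the result carries over to $\tf_t$.
\end{proof}

Put $\omega=(K/T)^{1/2}+\eta$, $\bar m_h=(H/T)\sum_{t\in\widehat I_h}\tf_t$ and $\bar\Sigma_h=(H/T)\sum_{t\in\widehat I_h}\tf_t\tf_t'$.

\begin{lemma}\label{lem:slice}
Under the conditions of Theorem \ref{thm:main},
\begin{itemize}
\item[(i)] $\bar m_h=\widetilde m_h+O_P\{(K/T)^{1/2}\}$ and $\bar\Sigma_h=I_K+\widetilde S_h+o_P(1)$;
\item[(ii)] $(I-\Pi)\bar\Sigma_h\Pi=O_P(\omega)$, and this is $O_P\{(K/T)^{1/2}\}$ under Assumption \ref{a4}(c);
\item[(iii)] $T^{-1}\tF'Z=A\Phi+o_P(1)$ and $T^{-1}(I-\Pi)\tF'Z=O_P\{(K/T)^{1/2}\}$.
\end{itemize}
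\end{lemma}

\begin{proof}
We first replace $\widehat I_h$ by the population slice $\{t:y_{t+1}\in J_h\}$. Then (i) follows from \eqref{eq:mom} and Lemmas \ref{lem:sum} and \ref{lem:op}.

Let $n_t=(I-\Pi)\tf_t=(I-\Pi)(Aw_t+u_t^*)$. The matrix in (ii) is $H$ times the average of
\begin{equation}\label{eq:split}
1\{y_{t+1}\in J_h\}\,n_t(A\Phi z_t+\Pi u_t^*+\Pi Aw_t)'.
\end{equation}
Its expectation is $(I-\Pi)(I_K+\widetilde S_h)\Pi=0$, so we may center the three terms separately. By H\"older's inequality and \eqref{eq:B},
\[
E(\|w_t\|\|z_t\|)^{8/3}\le\{E(\|w_t\|^2\|z_t\|^4)\}^{2/3}(E\|w_t\|^4)^{1/3}\le CK^{4/3}.
\]
Combine this with \eqref{eq:mom} and H\"older's inequality for $1/4+1/8=3/8$. Since $\Pi$ has rank $L$, we get
\begin{equation}\label{eq:83}
|n_tz_t'|_{8/3}+|n_t(\Pi u_t^*)'|_{8/3}\le CK^{1/2}.
\end{equation}
By Lemma \ref{lem:sum}, the first two terms of \eqref{eq:split} contribute $O_P\{(K/T)^{1/2}\}$. Under Assumption \ref{a4}(c) so does the third, since then $|\Pi Aw_t|_8\le C$.

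Under (a) or (b), note that $(A\Phi)'AQ=\Phi'(A'A-I_K)Q$. Hence $\|\Pi AQ\|_F\le C/\lambda$ and $|n_t(\Pi Aw_t)'|_2\le CK^{1/2}/\lambda$. By Lemma \ref{lem:sum}, the third term contributes $O_P\{\lambda^{-1}(KT^{-1}\log T)^{1/2}\}$. This is $O_P(\eta)$, because $\lambda^{-1}\le\delta$ and $K\log T=o(T)$. Thus (ii) holds for the population slices.

The first claim of (iii) follows from $T^{-1}F'F=I_K+o_P(1)$ and $\|U'W\|^2=o_P(T)$. The second follows from $En_tz_t'=0$, \eqref{eq:83} and Lemma \ref{lem:sum}.

We now return to the sample slices. For fixed $s>0$, let $a_t$ be the indicator of the event $\min_{0<h<H}|G(y_{t+1})-h/H|\le sT^{-1/2}$. Then $Ea_t\le CsT^{-1/2}$. By (R1), the empirical distribution function has variance at most $C/T$ at each point. Apply Chebyshev's inequality at points where $G=h/H\pm sT^{-1/2}$. With probability at least $1-C/s^2$, we find that $|G(\widehat q_h)-h/H|\le sT^{-1/2}$ for all $h$. On this event, the sample and population slices differ only at times with $a_t=1$.

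By \eqref{eq:B},
\[
E(\tf_t\tf_t'\mid y_{t+1})=I_K+A\Phi\{E(z_tz_t'\mid y_{t+1})-I_L\}\Phi'A'.
\]
By Assumption \ref{a2}(2), this matrix has norm at most $C$ when $a_t=1$ and $T$ is large. Conditional Cauchy--Schwarz then gives
\[
E\{a_t\|\tf_t\|(1+\|\Pi\tf_t\|)\}\le Cs(K/T)^{1/2}.
\]
So the change of slices alters $\bar m_h$ and $(I-\Pi)\bar\Sigma_h\Pi$ by $O_P\{(K/T)^{1/2}\}$. It alters $\bar\Sigma_h$ by at most $H\|T^{-1}\sum_ta_t\tf_t\tf_t'\|\le CsT^{-1/2}+o_P(1)$, by Lemma \ref{lem:op}. Since $s$ is arbitrary, the lemma follows.
\end{proof}

\subsection{Upper bounds}

\begin{proof}[Proof of Theorem \ref{thm:factor}]
Lemma \ref{lem:op} gives $\tSig=I_K+o_P(1)$. Let $N=(I-VV')X$, with columns $r_t$, and let $P_\perp=I_T-P_{\hF}$. For a scalar $c_*$, put $\Xi=N'N-c_*I_T$. Then
\[
Y:=X'X-c_*I_T=\tF D\tF'+\Xi.
\]
The first summand is positive semidefinite with rank at most $K$, so $\|P_\perp Y\|\le\|\Xi\|$ by Weyl's inequality. As $P_\perp$ commutes with $Y$, we have $P_\perp YP_\perp\tF=TP_\perp\tF D\tSig+P_\perp\Xi\tF$. Hence
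\begin{equation}\label{eq:key}
\{\lambda T\lambda_K(\tSig)-\|\Xi\|\}\,\|P_\perp\tF\|\le\|\Xi\tF\|.
\end{equation}

Take $c_*=0$. By \eqref{eq:A}, $\|N\|\le M^{1/2}\|F\|+\|U\|=O_P\{(\lambda T\delta)^{1/2}\}$. So \eqref{eq:key} gives
\[
\|P_\perp\tF\|=O_P[\{\delta/(\lambda T)\}^{1/2}]\,\|N\tF\|.
\]
We bound $N\tF=\sum_tr_t\tf_t'$ in two ways. First, $\|N\tF\|\le\|N\|\|\tF\|=O_P\{T(\lambda\delta)^{1/2}\}$. Second, $Er_t\tf_t'=0$ by the choice of $V$, and $|r_t\tf_t'|_2\le|r_t|_4|\tf_t|_4\le C(pK)^{1/2}$ because $K\le p$. Lemma \ref{lem:sum} then gives $\|N\tF\|=O_P\{(pKT\log T)^{1/2}\}$. Together these yield $T^{-1/2}\|P_\perp\tF\|=O_P(\eta)$.

The matrices $Q_1=T^{-1/2}\hF$ and $Q_2=T^{-1/2}\tF\tSig^{-1/2}$ have orthonormal columns. Let $R$ be the orthogonal polar factor of $Q_1'Q_2$, and let $\theta$ be the largest principal angle between their column spaces. Then $\|Q_1R-Q_2\|^2=2(1-\cos\theta)\le2\sin^2\theta=2\|P_\perp Q_2\|^2=O_P(\eta^2)$.
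\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
We begin with 2). For a $K\times K$ matrix $Y$, let $[Y]=\|\Pi Y-Y\Pi\|$. This seminorm satisfies $[Y_1Y_2]\le[Y_1]\|Y_2\|+\|Y_1\|[Y_2]$. It equals $\|(I-\Pi)Y\Pi\|$ when $Y$ is symmetric. In particular, $[vv']\le\|v\|\|(I-\Pi)v\|$.

Since $\tSig=H^{-1}\sum_h\bar\Sigma_h$, Lemma \ref{lem:slice} gives $[\tSig]=O_P(\omega)$. When $\|\tSig-I_K\|\le1/2$, we have $[(\tSig-I_K)^j]\le j2^{1-j}[\tSig]$. The binomial series therefore gives $[\tSig^{-1/2}]=O_P(\omega)$.

Restricting to a slice multiplies $\hF$ by a diagonal matrix of zeros and ones. So Theorem \ref{thm:factor} gives
\[
R'\widehat m_h=\tSig^{-1/2}\bar m_h+O_P(\eta),\qquad R'\widehat S_hR=\tSig^{-1/2}\bar\Sigma_h\tSig^{-1/2}-I_K+O_P(\eta).
\]
By Lemma \ref{lem:slice}, these are within $o_P(1)$ of $\widetilde m_h$ and $\widetilde S_h$. Moreover, $\|(I-\Pi)R'\widehat m_h\|$ and $[R'\widehat S_hR]$ are $O_P(\omega)$. Substituting in \eqref{eq:kernel}, we find that $M_*=R'\widehat M_{dr}R$ satisfies
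\[
M_*=\widetilde M_{dr}+o_P(1),\qquad[M_*]=O_P(\omega).
\]
Let $\Psi=R'\hPhi$, so that $M_*\Psi=\Psi\Lambda$ with $\Lambda$ diagonal. By Lemma \ref{lem:inv}, $\lambda_L(\Lambda)\ge1/(2M)-o_P(1)$ and $(I-\Pi)M_*(I-\Pi)=o_P(1)$. As in \cite{dk}, the identity
\[
(I-\Pi)\Psi\Lambda=(I-\Pi)M_*\Pi\Psi+(I-\Pi)M_*(I-\Pi)\Psi
\]
now gives $(I-\Pi)\Psi=O_P(\omega)$. Thus $d(R'\hPhi,A\Phi)=O_P(\omega)$.

Next, $T^{-1}R'\hF'Z=T^{-1}\tSig^{-1/2}\tF'Z+O_P(\eta)$. By Lemma \ref{lem:slice}(iii), this matrix equals $A\Phi+o_P(1)$, and its product with $I-\Pi$ is $O_P(\omega)$. By \eqref{eq:sin}, $d(R'\hF'Z,A\Phi)=O_P(\omega)$. The triangle inequality proves 2).

For 1), write $F=(X-U)'B(B'B)^{-1}$. The norm of $P_\perp X'$ is the $(K+1)$th singular value of $X$, which is at most $\|U\|$. Hence $\|P_\perp F\|\le2\lambda^{-1/2}\|U\|$. Since $T^{-1}F'F=I_K+o_P(1)$, this gives
\begin{equation}\label{eq:PF}
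\|P_{\hF}-P_F\|=T^{-1/2}\|P_\perp F_\circ\|=O_P(\delta^{1/2}).
\end{equation}
The matrix $\Omega=T^{-1}\hF'F_\circ$ has polar factor $R_\circ$, and $I_K-\Omega'\Omega=T^{-1}F_\circ'P_\perp F_\circ=O_P(\delta)$. So $\Omega=R_\circ+O_P(\delta)$. Now $T^{-1}\hF'Z=\Omega\Phi_\circ$ and $\Phi_\circ'\Phi_\circ=I_L+o_P(1)$. Therefore $d(\hF'Z,R_\circ\Phi_\circ)=O_P(\delta)$, and 1) follows from 2).

For 3), we have $d(\hF\hPhi,P_{\hF}Z)=d(\hPhi,\hF'Z)$. Also $z_t=\Phi'A^{-1}(\tf_t-u_t^*)$, and $E\|\Phi'A^{-1}u_t^*\|^2\le C/\lambda$. Hence $T^{-1/2}\|P_\perp Z\|=O_P(\eta+\lambda^{-1/2})$. By \eqref{eq:sin} the same bound holds for $d(P_{\hF}Z,Z)$, and 3) follows from 2).
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:strong}]
We have $E(v'u_t)^8\le E\|u_t\|^8\le Mp^4\le C\lambda^4$ for unit $v$. Lemma \ref{lem:sum} with $r=4$ gives $\|T^{-1}UU'-\Sigma_u\|_F=O_P(pT^{-1/2})$. So Assumption \ref{a3} holds with a larger $M$ and $\delta\asymp p^{-1}+T^{-1/2}$. Then $\eta\le\delta$ and $\eta\le C(K/T)^{1/2}(\delta\log T)^{1/2}$, and Theorem \ref{thm:main} gives the three bounds.
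\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:sign}]
Put $\omega_1=\delta+K(pT)^{-1/2}$. As $d$ is bounded, we may pass to subsequences and assume $\omega_1/\gamma\to0$. Let $D_\circ=B_\circ'B_\circ$, and let $\widehat D$ hold the $K$ leading eigenvalues of $T^{-1}X'X$ in nonincreasing order. Both have norm $O_P(p)$. Expanding $T^{-2}\hF'X'XF_\circ$ gives
\[
\widehat D\Omega-\Omega D_\circ=T^{-1}\Omega B_\circ'UF_\circ+T^{-1}\hF'U'B_\circ+T^{-2}\hF'U'UF_\circ.
\]
By independence and (R1), $E\|B'UF\|_F^2=\sum_{s,t}E(u_s'BB'u_t)E(f_s'f_t)\le CpK^2T$. So the first term on the right is $O_P(p\omega_1)$. So is the second, by \eqref{eq:PF} and $\hF=F_\circ\Omega'+(I-P_F)\hF$. The third is $O_P(p\delta)$. Hence $\Delta=\widehat DR_\circ-R_\circ D_\circ=O_P(p\omega_1)$.

By Weyl's inequality, $\|\widehat D-D_\circ\|\le\|\Delta\|$. With probability tending to one, the gaps $g_{jk}=\widehat D_{jj}-(D_\circ)_{kk}$ therefore satisfy $|g_{jk}|\ge\gamma p|j-k|/2$. For $j\ne k$ we have $(R_\circ)_{jk}=\Delta_{jk}/g_{jk}$. For unit vectors $a$ and $v$, Cauchy--Schwarz gives
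\[
\Big|\sum_{j\ne k}a_j(R_\circ)_{jk}v_k\Big|\le\Big(\sum_{j\ne k}a_j^2g_{jk}^{-2}\Big)^{1/2}\Big(\sum_{j,k}\Delta_{jk}^2v_k^2\Big)^{1/2}\le\frac{C\|\Delta\|}{\gamma p}.
\]
So the off-diagonal part of $R_\circ$ is $O_P(\omega_1/\gamma)$. The columns of $R_\circ$ have unit length, so $R_\circ=R_\pm+O_P(\omega_1/\gamma)$, where $R_\pm$ holds the signs of its diagonal. The bound now follows from statement 1) of Theorem \ref{thm:main}.

The first choice of $\delta$ was justified in the proof of Corollary \ref{cor:strong}. For the second, $\|EU'U\|\le\max_s\sum_t|Eu_s'u_t|\le Cp$ by (R1), and $E\|U'U-EU'U\|_F^2\le CpT^2$.
\end{proof}

\subsection{Optimality}

\begin{proof}[Proof of Theorem \ref{thm:lower}]
A sum of two terms is at most twice the larger, so the terms can be treated separately. Let $e_1,\ldots,e_K$ be the standard basis of $\mathbb R^K$, and let $B_0=\lambda^{1/2}(I_K,0)'$.

\emph{The term $(K/T)^{1/2}$.} This is the usual Fano argument, as used for sliced inverse regression by \cite{llhl}. Take $B=B_0$ and $u_t=0$. Then $F$ is observed, $P_{\hF}=P_F$ and $R_\circ\Phi_\circ=T^{-1}\hF'Z$. The losses in 1) and 2) both equal $d(\hF\check\Phi,Z)$, so it suffices to treat 3).

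Let $k=\min(K-L,\lfloor T/16\rfloor)\ge cK$ and $r^2=k/(32T)$. By comparing volumes, the unit ball of $\mathbb R^k$ contains a $1/16$-separated set $\Theta$ of at least $16^k$ points. For $\theta\in\Theta$, let $\Phi_\theta=(\phi_\theta,e_2,\ldots,e_L)$, where
\[
\phi_\theta=(1-r^2\|\theta\|^2)^{1/2}e_1+r\sum_{j=1}^k\theta_je_{L+j}.
\]
Then $d^2(\Phi_\theta,\Phi_\vartheta)=2\{1-(\phi_\theta'\phi_\vartheta)^2\}$ lies between $r^2\|\theta-\vartheta\|^2$ and $4r^2\|\theta-\vartheta\|^2$. The Kullback--Leibler divergence between the two laws of the data is
\[
(T/2)E\{f_t'(P_{\Phi_\theta}-P_{\Phi_\vartheta})f_t\}^2=Td^2(\Phi_\theta,\Phi_\vartheta)\le k/2.
\]
By Fano's inequality, any rule for identifying $\theta$ has average error probability at least $1-(k/2+\log2)/(k\log16)>1/2$.

By (R4), with probability $1-o(1)$ the first $L+k$ columns of $F$ have condition number at most 3. On this event, for $\theta\ne\vartheta$,
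\[
d(F\Phi_\theta,F\Phi_\vartheta)\ge\|P_{\Phi_\theta}-P_{\Phi_\vartheta}\|/3\ge r/70.
\]
The rule that minimizes $d(\check Z,F\Phi_\theta)$ is then correct whenever $d(\check Z,Z)<r/140$. So for some $\theta$ we have $\Pr\{d(\check Z,Z)\ge r/140\}\ge1/2-o(1)$.

\emph{The term $\lambda^{-1}$ in 1).} We may assume $(K/T)^{1/2}\le c_0/\lambda$ for a small constant $c_0$, since otherwise the previous bound suffices. We construct two models under which the data have the same law. Let $\sigma^2=1/(2\lambda)$, $v_\pm=(e_1\pm e_K)/\sqrt2$ and $G_\pm=(I_K-\sigma^2v_\pm v_\pm')^{1/2}$. With independent $\xi_t\sim N(0,1)$, take
\[
B=\sqrt2B_0G_\pm,\qquad u_t=\sqrt2\sigma B_0v_\pm\xi_t,\qquad\Phi_\pm=(G_\pm^{-1}e_1/\|G_\pm^{-1}e_1\|,e_2,\ldots,e_L).
\]
Both models are in $\mathcal G$. We have $G_\pm^{-1}e_1=(1+\beta/2)e_1\pm(\beta/2)e_K$, where $\beta=(1-\sigma^2)^{-1/2}-1$ lies between $1/(4\lambda)$ and $1/2$. Hence $d(\Phi_+,\Phi_-)\ge c/\lambda$.

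In both models $x_t=\sqrt2B_0\bar f_t$, where $\bar f_t=G_\pm f_t+\sigma v_\pm\xi_t\sim N(0,I_K)$. The covariance $E\bar f_tz_t'=G_\pm\Phi_\pm$ does not depend on the sign. So the Gaussian vector $(x_t,z_t)$, and hence the data, have the same law in the two models.

Let $\bar F$ have rows $\bar f_t'$. Then $\hF=\bar F(T^{-1}\bar F'\bar F)^{-1/2}R_1$, where $R_1$ is orthogonal and is a function of $X$. The product $R_\circ\Phi_\circ$ is unchanged when $F_\circ$ is rotated, so we may compute it with $F_\circ=F(T^{-1}F'F)^{-1/2}$. By (R4), with probability at least $0.9$ the sample second moment matrix of $(f_t',\xi_t)'$ is within $C(K/T)^{1/2}$ of the identity. On this event,
\[
\|R_1\Omega-G_\pm\|+\|\Phi_\circ-\Phi_\pm\|\le C(K/T)^{1/2}.
\]
The polar factor of $G_\pm$ is $I_K$. The map $Y\mapsto Y(Y'Y)^{-1/2}$ is Lipschitz near $G_\pm$ uniformly in $K$, by the binomial series and $\|G_\pm^2-I_K\|\le1/2$. Therefore $d(R_1R_\circ\Phi_\circ,\Phi_\pm)\le Cc_0/\lambda$.

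On the other hand, $R_1\check\Phi$ has the same law in both models. For one of the signs, $d(R_1\check\Phi,\Phi_\pm)\ge c/(2\lambda)$ with probability at least $1/2$. For small $c_0$, it follows that $d(\check\Phi,R_\circ\Phi_\circ)\ge c/(4\lambda)$ with probability at least $0.4$.

\emph{The remaining terms in 3).} Take $\Phi=(e_1,\ldots,e_L)$ and $\Sigma_u=I_p$. For a small constant $c_1$, let
\[
s=c_1\min\{1,\lambda^{-1/2}+\lambda^{-1}(p/T)^{1/2}\}.
\]
Write the first column of $F$ as $\zeta=(1-s^2)^{1/2}\mu+s\nu$, where $\mu$ and $\nu$ are independent $N(0,I_T)$ vectors. Then $E\|\zeta-\mu\|^2\le2Ts^2$.

If $p<2\lambda T$, take $B=B_0$. Otherwise, replace the first column of $B_0$ by a random vector. It is zero in rows $2,\ldots,K$, and has independent $N(0,a)$ entries in the other $p_1=p-K+1\ge p/2$ rows, where $a=3\lambda/(2p_1)$. The resulting model is in $\mathcal G$ with probability $1-o(1)$.

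Let $\mathbb P_1$ be the joint law of $\mu$, $\nu$, the other columns of $F$ and the data, with $B$ integrated out. Let $\mathbb P_0$ be the corresponding law when the data are generated with $\mu$ in place of $\zeta$. We compute $\mathrm{KL}(\mathbb P_1,\mathbb P_0)$ by conditioning on $\mu$, $\nu$ and the other columns of $F$.

The targets contribute $(T/2)E(\zeta_1^2-\mu_1^2)^2=2Ts^2$. If $p<2\lambda T$, then $X$ contributes $\lambda E\|\zeta-\mu\|^2/2\le\lambda Ts^2$. Otherwise, $p_1$ independent rows of $X$ have law $N(0,I_T+a\zeta\zeta')$ under $\mathbb P_1$ and $N(0,I_T+a\mu\mu')$ under $\mathbb P_0$, and the other rows are unaffected. For covariance matrices $\Sigma_0,\Sigma_1\succeq I_T$, the sum of the two directed divergences is
\[
\tfrac12\tr\{(\Sigma_1-\Sigma_0)\Sigma_0^{-1}(\Sigma_1-\Sigma_0)\Sigma_1^{-1}\}\le\tfrac12\|\Sigma_1-\Sigma_0\|_F^2.
\]
So $X$ contributes at most $p_1a^2E\|\zeta\zeta'-\mu\mu'\|_F^2/2\le C\lambda^2T^2s^2/p$. In both cases $\mathrm{KL}(\mathbb P_1,\mathbb P_0)\le Cc_1^2T$.

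Let $\mathcal E$ be the event $\|(I-P_{\check Z})\zeta\|^2\le s^2T/4$. Under $\mathbb P_0$, $\nu$ is independent of $(\mu,\check Z)$, so $s^{-2}\|(I-P_{\check Z})\zeta\|^2$ is conditionally noncentral $\chi^2_{T-L}$. Hence $\mathbb P_0(\mathcal E)\le\Pr(\chi^2_{T-L}\le T/4)\le e^{-cT}$. By the data processing inequality,
\[
\mathbb P_1(\mathcal E)\le\frac{\mathrm{KL}(\mathbb P_1,\mathbb P_0)+\log2}{\log\{1/\mathbb P_0(\mathcal E)\}}\le\frac14
\]
for small $c_1$ and large $T$. Also $\|\zeta\|\le2T^{1/2}$ with probability $1-o(1)$. Since $\zeta$ is a column of $Z$, we get $\mathbb P_1\{d(\check Z,Z)\ge s/4\}\ge3/4-o(1)$. This is an average over $B$, so some model in $\mathcal G$ gives the event probability at least $1/3$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:sharp}]
Along any sequence of models in $\mathcal G$, all conditions of Theorem \ref{thm:main} hold, with Assumption \ref{a4}(c), except possibly Assumption \ref{a3}(3). Under Assumption \ref{a4}(c), that condition enters Lemmas \ref{lem:op} and \ref{lem:slice} only through $\|U'W\|^2=o_P(T)$. Here $\|U'W\|^2=O_P(T/\lambda)$ by (R4), so both lemmas still hold.

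As in \cite{cz}, we remove the mean of the noise Gram matrix, which is a multiple of the identity. The columns of $N$ are independent $N(0,\Sigma_r)$ vectors with $\|\Sigma_r\|\le1$. Take $c_*=\tr(\Sigma_r)$ in \eqref{eq:key}. For a unit vector $v\in\mathbb R^T$ we have $Nv\sim N(0,\Sigma_r)$, so $E\exp(\theta v'\Xi v)\le\exp(2p\theta^2)$ for $|\theta|\le1/4$. Chernoff's bound and (R4) give $\|\Xi\|=O_P\{(pT)^{1/2}+T\}$.

By \eqref{eq:key}, the conclusion of Theorem \ref{thm:factor} holds with $\eta=\lambda^{-1}\{1+(p/T)^{1/2}\}\le\psi$. The proofs of statements 2) and 3) of Theorem \ref{thm:main} make no other use of Assumption \ref{a3}(3). They therefore apply with this $\eta$, and statement 3) is the claim.
\end{proof}

\end{document}
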